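\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{xtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bo}{\mathbf{1}}
\DeclareMathOperator{\erf}{erf}

\title{Asymptotic enumeration of lattice paths with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine asymptotics for walks in the first orthant whose allowed steps depend on their past. When the steps are governed by a strongly connected finite automaton, we find the dominant term in every dimension and for every drift, assuming only two non-triviality conditions. When the states offer highly symmetric step sets of equal size, the formula of Melczer and Mishna holds with averaged parameters, error term included. We also treat self-avoiding walks with arbitrary weighted steps, in every dimension, throughout the ballistic regime. The results come from a single theorem on walks which factor into independent blocks.
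\end{abstract}
\maketitle

\section{Introduction}
Call a step set $\mS\subseteq\{-1,0,1\}^d\setminus\{0\}$ \emph{highly symmetric} if it moves in every coordinate and is unchanged when the sign of any one coordinate is reversed. Melczer and Mishna~\cite{MeMi16} proved that the number of walks of length $n$ which start at the origin, take steps in such a set and stay in $\NN^d$ is
\begin{equation}\label{eq:MM}
s_n=\bigl(s^{(1)}\cdots s^{(d)}\bigr)^{-1/2}\pi^{-d/2}|\mS|^{d/2}\,n^{-d/2}\,|\mS|^n+O\bigl(n^{-(d+1)/2}|\mS|^n\bigr),
\end{equation}
where $s^{(k)}$ counts the steps with $k^{\text{th}}$ coordinate $1$.

Much later work has relaxed the symmetry. Diagonal methods now allow one asymmetric axis~\cite{MeWi19,KrMe25} and central weights~\cite{MiSi20}; see~\cite{CMMR17} for the resulting universality classes. On the probabilistic side, Denisov and Wachtel~\cite{DeWa15,DeWa19} handle all step sets with zero drift, and several positions of a non-zero drift are treated in~\cite{Du14,NgWa26}. Garbit and Raschel found the exponential growth for general drift~\cite{GaRa16}, and the asymptotics for Brownian motion~\cite{GaRa14}.

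In these works a walk chooses from the same steps at all times. This is no longer so when patterns are forbidden, when the step set varies with the position, or when the walk must avoid itself. For finite memory there is a well developed theory on the half-line~\cite{ABBG20,GLL20}, there are studies of particular families in the quarter plane~\cite{Be22,BuKa19}, and there are limit theorems in cones for certain driftless Markov chains~\cite{DeZh25}. Here we extend~\eqref{eq:MM} to walks with memory, in all dimensions and with drift.

Our approach is to cut a walk into blocks which become independent after an exponential change of weights. We then adapt two ideas of Denisov and Wachtel: comparison with Brownian motion over a growing sequence of time scales, and a splitting of the walk into three parts of which the last is reversed. For self-avoiding walks the block structure goes back to Chayes and Chayes~\cite{ChCh86}. We derive it for general steps by adapting the coarse-graining method of Ioffe and Velenik~\cite{Io98,IoVe08}.

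\subsection{Walks with memory}
A \emph{walk} $\omega$ is a word over a finite set of steps in $\ZZ^d$. We write $|\omega|$ for its length, $X_t(\omega)$ for the sum of its first $t$ steps, and $X(\omega)$ for the sum of all of them. A \emph{model} gives each walk a weight $w(\omega)\ge0$, and $s_n$ is the total weight of the walks of length $n$ with $X_t\in\NN^d$ for all $t$. Put
\[
\Lambda(\theta)=\limsup_{n\to\infty}\frac1n\log\sum_{|\omega|=n}w(\omega)e^{\theta\cdot X(\omega)},\qquad\theta\in\RR^d .
\]
This convex function concerns only unrestricted walks. We consider two families of models.

An \emph{automaton} is a finite directed multigraph with an initial state, in which every edge carries a step and a positive weight. The weight of $\omega$ is the total weight of the paths from the initial state which spell $\omega$. If the automaton is strongly connected, then $e^{\Lambda(\theta)}$ is the spectral radius of its transfer matrix $M(\theta)$, in which an edge with step $s$ has its weight multiplied by $e^{\theta\cdot s}$. We call the automaton \emph{non-trivial} if
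\begin{itemize}
\item the displacements of its closed paths span $\RR^d$;
\item for every $R$, some walk of positive weight stays in $\NN^d$ and ends in $[R,\infty)^d$.
\end{itemize}

In a \emph{self-avoiding model} on a step set $\mS\not\ni0$, each step has a positive weight. A walk has the product of these weights if it visits no point twice, and weight zero otherwise. The model is \emph{non-trivial} if $\mS$ spans $\RR^d$ and some word over $\mS$ stays in $\NN^d$ and ends at a point with all coordinates positive.

\subsection{Main results}
Let $\theta$ minimize $\Lambda$ on $[0,\infty)^d$. In the cases below $\Lambda$ is analytic near $\theta$, so $m=\nabla\Lambda(\theta)$ satisfies $m_k\ge0$ and $\theta_km_k=0$. The coordinates therefore split into
\[
I=\{k:\theta_k>0\},\qquad J=\{k:\theta_k=m_k=0\},\qquad K=\{k:m_k>0\}.
\]
Let $Z=I\cup J$, and let $\Gamma$ be the Hessian of $\Lambda$ at $\theta$, restricted to $Z$. It will be positive definite. For $A\subseteq Z$, Brownian motion with covariance $\Gamma|_A$ has a homogeneous positive harmonic function on $(0,\infty)^A$ which vanishes on the boundary. Let $p_A$ be its degree, with $p_\emptyset=0$. Thus $p_A=|A|$ if $\Gamma|_A$ is diagonal, and $p_A=\pi/\arccos(-c)$ for two coordinates with correlation $c$. Define
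\begin{equation}\label{eq:exp}
\rho=e^{\Lambda(\theta)},\qquad\alpha=\frac{p_{I\cup J}+p_I+|I|}{2}.
\end{equation}
Table~\ref{tab:two} lists the cases for $d=2$. Our first result is proved as Theorem~\ref{thm:aut}.

\begin{xtheorem}
For every non-trivial, strongly connected automaton, $s_n\sim C_n\,\rho^n\,n^{-\alpha}$ with a positive periodic sequence $(C_n)$.
\end{xtheorem}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$(|I|,|J|,|K|)$&$(0,0,2)$&$(0,1,1)$&$(1,0,1)$&$(0,2,0)$&$(1,1,0)$&$(2,0,0)$\\\hline
$\alpha$&$0$&$1/2$&$3/2$&$p/2$&$p/2+1$&$p+1$\\\hline
\end{tabular}\\[2mm]
\caption{The exponent in the quarter plane, where $p=p_{\{1,2\}}$.}\label{tab:two}
\end{table}

Symmetry makes the constant explicit. The next result, Theorem~\ref{thm:sym}, is exactly~\eqref{eq:MM} when there is one state.

\begin{xtheorem}
Suppose that every state of a strongly connected automaton has $N$ outgoing edges of weight one, whose steps form a highly symmetric set. Let $\bar s^{(k)}$ be the number of these steps with $k^{\text{th}}$ coordinate $1$, averaged over the stationary distribution of the states. Then
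\[
s_n=\bigl(\bar s^{(1)}\cdots\bar s^{(d)}\bigr)^{-1/2}\pi^{-d/2}N^{d/2}\,n^{-d/2}\,N^n+O\bigl(n^{-(d+1)/2}N^n\bigr).
\]
\end{xtheorem}

\begin{example}
Let a quarter plane walk use the steps $(\pm1,0),(0,\pm1)$ in even columns and $(\pm1,\pm1)$ in odd columns. The two states have stationary probabilities $2/3$ and $1/3$. Hence $\bar s^{(1)}=\bar s^{(2)}=4/3$ and $s_n=\frac3\pi\,4^n/n+O(4^nn^{-3/2})$.
\end{example}

The third result, Theorem~\ref{thm:saw}, has unbounded memory. It needs no small parameter and no restriction on $d$. Call a self-avoiding model \emph{ballistic} if $\inf_{[0,\infty)^d}\Lambda>\inf_{\RR^d}\Lambda$.

\begin{xtheorem}
For every non-trivial, ballistic self-avoiding model, $s_n\sim C_n\,\rho^n\,n^{-\alpha}$ with a positive periodic sequence $(C_n)$.
\end{xtheorem}

\subsection{Organization of the paper}
Section~\ref{sec:ren} factors both families of walks into blocks, and Section~\ref{sec:asm} derives asymptotics from such a factorization. Section~\ref{sec:sym} returns to highly symmetric steps. Section~\ref{sec:ex} gives two examples, one of which shows that strong connectivity cannot be dropped. We write $f\lesssim g$ for $f\le Cg$, where $C$ may depend on the model. The constants $c,C>0$ change from line to line.

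\section{Deriving a renewal expression}\label{sec:ren}

\subsection{Renewal models}
Fix $\theta\in\RR^d$ and let $W(\omega)=w(\omega)e^{\theta\cdot X(\omega)-\Lambda(\theta)|\omega|}$. We have a \emph{renewal model at $\theta$} if
\begin{equation}\label{eq:ren}
W(\omega)=a_0(\omega)+\sum_{j\ge0}\ \sum_{\omega=\gamma_-\gamma_1\cdots\gamma_j\gamma_+}a_-(\gamma_-)\,a(\gamma_1)\cdots a(\gamma_j)\,a_+(\gamma_+)
\end{equation}
for non-negative functions $a_0,a_-,a,a_+$, each summable against $e^{c|\gamma|}$ for some $c>0$. The last three must not vanish identically, and $a$ must vanish on the empty walk. The walks in the supports of $a_-$, $a$ and $a_+$ are the \emph{initial pieces}, \emph{blocks} and \emph{final pieces}.

\begin{lemma}\label{lem:ren}
In a renewal model at $\theta$, the function $a$ is a probability distribution and $\Lambda$ is analytic near $\theta$. If $\gamma$ has law $a$ and $\mu=\EE|\gamma|$, then $\nabla\Lambda(\theta)=\EE X(\gamma)/\mu$. On the coordinates where this gradient vanishes, the Hessian of $\Lambda$ is $\EE[X(\gamma)X(\gamma)^T]/\mu$.
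\end{lemma}
\begin{proof}
By~\eqref{eq:ren},
\[
\sum_\omega W(\omega)e^{h\cdot X(\omega)}\zeta^{|\omega|}=A_0+\frac{A_-A_+}{1-B},
\]
where $A_0,A_-,B,A_+$ are the corresponding series for $a_0,a_-,a,a_+$. For small $h$ these converge in a disk $|\zeta|<1+c$. The left side has radius of convergence $e^{\Lambda(\theta)-\Lambda(\theta+h)}$. At $h=0$ this forces $B(1,0)=1$, and for small $h$ the radius is the positive root of $B(\zeta,h)=1$. Now differentiate implicitly.
\end{proof}

\subsection{Automata}
\begin{prop}\label{prop:aut}
A strongly connected automaton with at least one edge is a renewal model at every $\theta$.
\end{prop}
\begin{proof}
Cut a path at each visit to the initial state. The only initial piece is empty, and $a_0=0$. Blocks are paths which end at their first return, and final pieces are paths which never return. By the Perron--Frobenius theorem, deleting the initial state strictly decreases the spectral radius of $M(\theta)$. This gives the exponential moments.
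\end{proof}

\subsection{Self-avoiding walks}
Given $\ell\in\RR^d$, let $H_t=\ell\cdot X_t(\omega)$ be the \emph{height} at time $t$. Call $t\in[0,|\omega|]$ a \emph{cut time} if $H_i\le H_t<H_j$ whenever $0\le i\le t<j\le|\omega|$.

\begin{prop}\label{prop:saw}
If $\Lambda(\theta-\ell)<\Lambda(\theta)$, then cutting at all cut times makes a self-avoiding model into a renewal model at $\theta$.
\end{prop}
\begin{proof}
Let $a_0,a_-,a,a_+$ be the restrictions of $W$ to the walks whose set of cut times is, respectively, empty, $\{|\omega|\}$, $\{0,|\omega|\}$ with $|\omega|>0$, and $\{0\}$. In a concatenation $\gamma_-\gamma_1\cdots\gamma_j\gamma_+$ of such walks, different pieces have different heights except at their junctions. So the concatenation is self-avoiding, its cut times are the junctions, and~\eqref{eq:ren} holds. The hypothesis forces some step $s_+$ to have $\ell\cdot s_+>0$, and this step is a block.

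It remains to show that the walks of length $n$ with no cut time in $(0,n)$ have exponentially small weight. The sequence $c_n=\sum_{|\omega|=n}W(\omega)$ is submultiplicative, so $1\le c_n=e^{o(n)}$.

\emph{1. Most segments go up.} Write $\Lambda(\theta)-\Lambda(\theta-\ell)=3\kappa$. Call a walk of length $L$ \emph{bad} if $H_L\le\kappa L$. For large $L$ the bad walks have weight at most $e^{\kappa L}\sum_{|\omega|=L}W(\omega)e^{-H_L}\le e^{-\kappa L}$. Let $b$ bound the change of height in one step, and put $\varepsilon=\kappa/(2b+2\kappa)$. Divide a walk of length $n$ into segments of length $L$ and a remainder. The walks with more than $\varepsilon n/(8L)$ bad segments have weight $O\bigl((2c_L)^{n/L}e^{-\kappa\varepsilon n/8}\bigr)$. Fix $L$ so large that this is exponentially small, and discard these walks.

\emph{2. Clean times.} A multiple $t$ of $L$ is \emph{clean} if every run of consecutive segments starting or ending at $t$ contains a proportion at most $\varepsilon$ of bad ones. The times which fail on one given side can be covered by disjoint runs with proportion above $\varepsilon$. So at most $n/(4L)$ multiples of $L$ are not clean. At a clean time,
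\[
H_{t+r}-H_t\ge\kappa r/2-C\quad\text{and}\quad H_t-H_{t-r}\ge\kappa r/2-C
\]
for all $r\ge0$ for which these are defined. Hence there is a constant $R$ such that $H_{t-r}<H_t<H_{t+r}$ for $r\ge R$. There is also a constant $R'>R$ such that
\begin{equation}\label{eq:clean}
H_i<H_j\quad\text{if $i\le t+R$ and $j\ge t+R'$, or if $i\le t-R'$ and $j\ge t-R$.}
\end{equation}
For each walk, fix $\lceil\delta n\rceil$ clean times which are more than $2R'$ apart. Here $\delta>0$ is a constant.

\emph{3. Creating cut times.} Let $\omega$ be a remaining walk with no cut time in $(0,n)$, and choose $k=\lfloor\eta n\rfloor$ of its fixed clean times, where $\eta<\delta$. For each chosen $t$, let $t^-\in[t-R,t]$ maximize $H$ on $[0,t]$ and let $t^+\in[t,t+R]$ minimize $H$ on $[t,n]$. Replace the part of $\omega$ between $t^-$ and $t^+$ by the single step $s_+$. The retained parts now occupy disjoint, increasing ranges of heights. So the new walk $\omega'$ is self-avoiding, every inserted step starts at a cut time, and $W(\omega')\ge C^{-k}W(\omega)$.

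Consider a time $t'\in(0,n)$ at distance more than $R'$ from the chosen times. It is not a cut time of $\omega$, so there is an $i<t'$ with $H_i>H_{t'}$ or a $j>t'$ with $H_j\le H_{t'}$. By~\eqref{eq:clean}, this witness lies in the same retained part as $t'$. Thus $t'$ does not give a cut time of $\omega'$, and $\omega'$ has $O(k)$ cut times.

We recover $\omega$ and the chosen times from $\omega'$ by specifying a subset of these cut times, the deleted parts, and one time in each. There are at most $C^k$ ways to do so, with $C$ independent of $\eta$. The walks $\omega$ under consideration therefore have total weight at most
\[
\binom{\lceil\delta n\rceil}{k}^{-1}C^k\sum_{n'\le2n}c_{n'}\le(C\eta/\delta)^k\,e^{o(n)}.
\]
This is exponentially small when $\eta$ is small.
\end{proof}

\section{Asymptotic analysis of renewal models}\label{sec:asm}
In this section we fix a renewal model at a minimizer $\theta$ of $\Lambda$ on $[0,\infty)^d$, and assume that $\Gamma$ is positive definite. Take independent blocks $\gamma_1,\gamma_2,\dots$ with law $a$, and lay them end to end from a point $y$. Set
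\[
Y_j=y+X(\gamma_1)+\dots+X(\gamma_j),\qquad T_j=|\gamma_1|+\dots+|\gamma_j|.
\]
By Lemma~\ref{lem:ren}, the increments of $Y$ have mean zero and covariance $\Sigma=\mu\Gamma$ on $Z$, and positive mean on $K$.

\subsection{Survival of the block walk}
Let $A\subseteq Z$ and $p=p_A$. Let $B$ be a Brownian motion with covariance $\Sigma|_A$, and put $\mathcal C=(0,\infty)^A$. We use two known results.

The first follows from the heat kernel expansion of Ba\~nuelos and Smits~\cite{BaSm97}; see also~\cite{DeWa15}. Let $u$ be a suitable multiple of the harmonic function defining $p$, extended by zero. Let $\nu_A$ be the probability measure with density proportional to $u(x)\exp(-\frac12x\cdot(\Sigma|_A)^{-1}x)$. Then for $x\in\mathcal C$ and bounded continuous $f$,
\begin{equation}\label{eq:bm}
\lim_{t\to\infty}t^{p/2}\,\EE\Bigl[f\Bigl(\frac{x+B_t}{\sqrt t}\Bigr);\ x+B_{[0,t]}\subset\mathcal C\Bigr]=u(x)\int f\,d\nu_A .
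\end{equation}
Monotonicity in $x$ and scaling then give
\begin{equation}\label{eq:bmub}
\PP(x+B_{[0,t]}\subset\mathcal C)\lesssim(|x|/\sqrt t)^p .
\end{equation}
The second is the strong approximation of Zaitsev~\cite{Za98}. A centred random walk with an exponential moment can be coupled with a Brownian motion of the same covariance so that, at the first $n$ integer times, they differ by more than $C\log n+x$ with probability $O(e^{-cx})$.

Let $A^+$ be either $A$ or $A\cup K$, and suppose $y_k\ge0$ for $k\in A^+$. Let $\sigma$ be the index of the first block which visits a point with a negative coordinate in $A^+$. For $k\in Z\setminus A$, let $D_{n,k}$ be $Y_{n,k}$ minus the least $k^{\text{th}}$ coordinate visited during the first $n$ blocks.

\begin{prop}\label{prop:surv}
There are a function $V\ge0$ and a probability measure $\tilde\nu_A$ on $\RR^A\times\RR^{Z\setminus A}$, with first marginal $\nu_A$, such that:
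\begin{enumerate}
\item $\PP_y(\sigma>n)\lesssim(1+|y_A|)^p\,n^{-p/2}$;
\item $n^{p/2}\,\EE_y[f(Y_{n,A}/\sqrt n,D_n/\sqrt n);\sigma>n]\to V(y)\int f\,d\tilde\nu_A$ for bounded continuous $f$;
\item $V(y)>0$ if all coordinates of $y$ in $A^+$ are large enough.
\end{enumerate}
\end{prop}
\begin{proof}
If $A=\emptyset$, take $V(y)=\PP_y(\sigma=\infty)$. Then (1) is trivial, (3) follows from the law of large numbers, and (2) follows from step 4 below. In steps 1--3 we assume $A\ne\emptyset$.

\emph{1. Moments.} Let $M_j=\max\{1,\max_{i\le j}i^{p/2}\PP_y(\sigma>i)\}$. Let $\bar Y_j$ be the largest distance from $y$, in the coordinates $Z$, reached during the first $j$ blocks. We claim that for every $r\geq 0$,
\begin{equation}\label{eq:mom}
\EE_y[(1+\bar Y_j/\sqrt j)^r;\sigma>j]\lesssim M_j\,j^{-p/2}.
\end{equation}
We may assume $r>p$. Put $j_i=\lfloor j/2^i\rfloor$, and let $\Delta_i$ be the largest displacement in the coordinates $Z$ during blocks $j_{i+1}+1,\dots,j_i$. By independence and the inequalities of Doob and Rosenthal,
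\[
\EE[\Delta_i^r;\sigma>j]\le\PP(\sigma>j_{i+1})\,\EE\Delta_i^r\lesssim M_j\,j_i^{(r-p)/2}.
\]
As $\bar Y_j\le\sum_i\Delta_i$, Minkowski's inequality gives~\eqref{eq:mom}.

\emph{2. One time scale.} Let $f$ be a $1$-Lipschitz function on $\RR^A$ with $|f|\le1$. For $t<n$ define
\[
F(t,x)=\EE\bigl[f\bigl((x+B_{n-t})/\sqrt n\bigr);\ x+B_{[0,n-t]}\subset\mathcal C\bigr].
\]
Put $F(n,x)=f(x/\sqrt n)$ and $\Phi(j)=\EE_y[F(j,Y_{j,A});\sigma>j]$. Let $j$ be a power of two with $1+|y_A|^2\le j\le n/2$. Put $j'=2j$ if $j\le n/4$, and $j'=n$ otherwise. We claim that
\begin{equation}\label{eq:scale}
|\Phi(j')-\Phi(j)|\lesssim j^{-1/16}M_j\,n^{-p/2}.
\end{equation}

Let $g(x)=(j/n)^{p/2}(1+|x|/\sqrt j)^p$. By~\eqref{eq:bmub}, $|F(t,x)|\lesssim g(x)$ for $t\le3j$ if $j'=2j$, and this holds for all $t$ if $j'=n$. At distance at least $j^{3/8}/2$ from $\partial\mathcal C$ we also have $|\nabla F(j',x)|\lesssim j^{-3/8}g(x)$. This is the interior gradient estimate for the heat equation if $j'=2j$, and is immediate if $j'=n$.

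Outside an event of probability $O(e^{-cj})$, all coordinates in $K$ stay positive from the end of block $j$ onwards. By the Cauchy--Schwarz inequality this event is negligible in~\eqref{eq:scale}. Now condition on $\sigma>j$ and $Y_{j,A}=x$, and couple the next $j'-j$ blocks with $x+B$. Except with probability $O(j^{-1/8})$, the following hold:
\begin{itemize}
\item the two paths stay within $O(j^{1/4})$ of each other, inside the blocks as well;
\item for each $k\in A$, the minimum of $x_k+B_{t,k}$ over $t\le j'-j$ lies outside $[-j^{3/8},j^{3/8}]$.
\end{itemize}
The second point holds because this minimum has density $O(j^{-1/2})$. For large $j$, the two paths then either both leave the orthant or both survive. If they survive, they end at distance at least $j^{3/8}/2$ from the boundary, and the gradient bound gives an expected error $O(j^{-1/8}g(x))$. The exceptional event costs $O(j^{-1/16}g(x))$ by Cauchy--Schwarz. Averaging over $x$ with~\eqref{eq:mom} proves~\eqref{eq:scale}.

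\emph{3. All time scales.} Let $j_0$ be the least power of two with $j_0\ge1+|y_A|^2$. For $n\ge2j_0$, \eqref{eq:bmub} gives $|\Phi(j_0)|\lesssim(1+|y_A|)^pn^{-p/2}$. Taking $f=1$ and summing~\eqref{eq:scale}, we get
\[
M_n\lesssim(1+|y_A|)^p+\sum_{2^i\le n/2}2^{-i/16}M_{2^i}.
\]
This is trivially true for $n<2j_0$ as well. The discrete Gronwall inequality now gives (1).

Summing~\eqref{eq:scale} from a fixed power of two $j\ge j_0$ gives
\[
n^{p/2}|\Phi(n)-\Phi(j)|\lesssim j^{-1/16}(1+|y_A|)^p .
\]
By~\eqref{eq:bm}, \eqref{eq:bmub} and dominated convergence, $n^{p/2}\Phi(j)\to V_j(y)\int f\,d\nu_A$ as $n\to\infty$, where $V_j(y)=\EE_y[u(Y_{j,A});\sigma>j]$. Hence $V_j$ converges along the powers of two to a limit $V$, with
\[
|V(y)-V_j(y)|\lesssim j^{-1/16}(1+|y_A|)^p ,
\]
and (2) holds for functions of the first variable.

For $y=(R,\dots,R)$ with $R$ large we have $j_0\asymp R^2$, and Donsker's theorem gives $V_{j_0}(y)\ge cR^p$. Thus $V(y)>0$. Since $V$ is non-decreasing in each coordinate, (3) follows.

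\emph{4. The second variable.} Fix $y$ and a bounded Lipschitz $f$, and let $j=\lfloor\varepsilon n\rfloor$. Let $D'$ be defined like $D_n$, but from blocks $j+1,\dots,n$ only. Then $|D_n-D'|\lesssim\bar Y_j$. Applying (1) after block $j$, and then~\eqref{eq:mom}, gives
\[
n^{p/2}\,\EE_y[\bar Y_j/\sqrt n;\sigma>n]=O(\sqrt\varepsilon).
\]
So we may replace $D_n$ by $D'$ in (2) at a cost $O(\sqrt\varepsilon)$. Suppose $Y_{j,A}/\sqrt j\to x\in\mathcal C$ and the coordinates in $K$ are at least $cj$. By Donsker's theorem, the conditional expectation of $f\,\bo[\sigma>n]$ given the first $j$ blocks then tends to a bounded continuous function $\psi_\varepsilon(x)$, which does not depend on $y$. By step 3, the modified expression in (2) tends to $V(y)\varepsilon^{-p/2}\int\psi_\varepsilon\,d\nu_A$. Letting $\varepsilon\to0$ shows that the original expression converges to $V(y)$ times a quantity independent of $y$. By~\eqref{eq:mom} the laws involved are tight, so this quantity is the integral of $f$ against a probability measure.
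\end{proof}

\subsection{Local estimates}
Let $\mL\subseteq\ZZ\times\ZZ^I$ be the group generated by the pairs $(|\gamma|,X(\gamma)_I)$, where $\gamma$ is a block. It has finite index. Indeed, if $c|\gamma|+v\cdot X(\gamma)_I$ vanishes on all blocks, then $c=0$ by taking expectations, and $v=0$ because $\Gamma$ is positive definite. Let $\iota$ be this index divided by $\mu$. Let $\varphi_t$ be the Gaussian density with covariance $t\Sigma|_I$, equal to $1$ if $I=\emptyset$. Put
\[
U_t(x)=\sum_{j\ge0}\PP\bigl(T_j=t,\ (Y_j-y)_I=x\bigr).
\]

\begin{lemma}\label{lem:llt}
Uniformly in $x$, we have $U_t(x)=\iota\,\bo[(t,x)\in\mL]\,\varphi_{t/\mu}(x)+o(t^{-|I|/2})$.
\end{lemma}
\begin{proof}
We have $\sum_{t,x}U_t(x)\zeta^te^{ik\cdot x}=1/(1-B(\zeta,k))$, where $B(\zeta,k)=\EE[\zeta^{|\gamma|}e^{ik\cdot X(\gamma)_I}]$ is analytic for $|\zeta|<1+c$. For $|\zeta|\le1$ and real $k$, we have $B=1$ exactly when $(\zeta,e^{ik})$ is a character of $\ZZ\times\ZZ^I$ which is trivial on $\mL$. There are $\iota\mu$ such characters, and $B$ is invariant under multiplication by each.

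Near $(1,0)$ the zero of $1-B$ is simple. It is given by $\log\zeta(k)=\frac12k\cdot\Gamma|_Ik+O(|k|^3)$, and $\partial_\zeta B(1,0)=\mu$. Move the contour in Cauchy's formula to a circle slightly larger than the unit circle. Up to an exponentially small error, this leaves the residues $\zeta(k)^{-t-1}/\partial_\zeta B$ for $k$ near $0$, and their translates by the characters. The saddle-point method in $k$ gives $\varphi_{t/\mu}(x)/\mu+o(t^{-|I|/2})$ for the trivial character. Summing over the characters gives the factor $\iota\mu\,\bo[(t,x)\in\mL]$.
\end{proof}

From now on, $\sigma$ and $V$ refer to the choice $A=Z$, $A^+=\{1,\dots,d\}$. Reading each block backwards, with its steps negated, gives another block walk $\hat Y$ with the same covariance on $Z$. For this walk we take $A=A^+=I$, and write $\hat\sigma,\hat V,\hat D,\hat T$ and $\hat\nu=\tilde\nu_I$ for the corresponding objects.

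For $y\in\NN^d$, $z\in\NN^I$ and $b\in\NN$, let $G_n^b(y,z)$ be the probability that, for some $j$,
\[
T_j=n,\qquad\sigma>j,\qquad Y_{j,I}=z,\qquad Y_{j,k}\ge b\ \text{ for }k\notin I .
\]

\begin{prop}\label{prop:loc}
We have
\begin{equation}\label{eq:ub}
G_n^b(y,z)\lesssim(1+|y|)^{p_Z}(1+|z|)^{p_I}\,n^{-\alpha}.
\end{equation}
Moreover, there is a constant $Q>0$ such that, for fixed $y$, $z$ and $b$,
\[
n^\alpha G_n^b(y,z)=Q\,V(y)\,\hat V(z)\,\bo[(n,z-y_I)\in\mL]+o(1).
\]
\end{prop}
\begin{proof}
Fix $h\in(0,1]$ and let $j=\lfloor n/((2+h)\mu)\rfloor$. Split a sequence of blocks of total length $n$ into its first $j$ blocks, a middle part, and its last $j$ blocks. Sequences with fewer than $2j$ blocks have total probability at most $\PP(T_{2j}\ge n)=O(e^{-cn})$. Read the last $j$ blocks backwards from the endpoint. They form a copy of $\hat Y$ started at $z$, independent of the first $j$ blocks. The middle part must have length $t=n-T_j-\hat T_j$ and displacement $\hat Y_{j,I}-Y_{j,I}$ in the coordinates $I$.

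Up to an error $O(e^{-n^{1/4}})$, we may assume that $t=h\mu j+O(n^{2/3})$. We may also ignore all constraints on the coordinates in $K$ after block $j$. Dropping the remaining constraints on the middle part, and those on the coordinates $J$ in the last part, gives
\[
G_n^b(y,z)\lesssim\PP_y(\sigma>j)\,\PP_z(\hat\sigma>j)\,(hj)^{-|I|/2}+e^{-n^{1/4}}.
\]
With $h=1$, this and Proposition~\ref{prop:surv} prove~\eqref{eq:ub}.

For the limit, note that $G_n^b(y,z)=0$ unless $(n,z-y_I)\in\mL$, so we assume this. Then the length and displacement of the middle part automatically lie in $\mL$. Write
\[
x=Y_{j,Z}/\sqrt j,\qquad x'=\hat Y_{j,I}/\sqrt j,\qquad D=\hat D_j/\sqrt j .
\]
By Lemma~\ref{lem:llt}, the unconstrained middle parts have total weight $\iota j^{-|I|/2}(\varphi_h(x'-x_I)+o(1))$.

Fix $\delta>0$. Call a middle part \emph{wild} if it moves more than $\delta\sqrt j$ from its start in the coordinates $Z$. Let $i=\lfloor2t/(3\mu)\rfloor$. Up to an exponentially small weight, a middle part has between $i$ and $2i$ blocks, and its first $i$ blocks and its last $i$ blocks each have length at most $3t/4$. If it is wild, one of these two groups moves by more than $\delta\sqrt j/3$. Apply Markov's inequality with exponent $|I|+2$ to that group, and Lemma~\ref{lem:llt} to the other blocks. For large $n$, the wild middle parts thus have weight at most
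\[
C(hj)^{-|I|/2}\bigl(\sqrt h/\delta\bigr)^{|I|+2}=C_\delta\,h\,j^{-|I|/2}.
\]

Suppose the middle part is not wild and $n$ is large. The constraints not yet imposed all hold if $x_I>2\delta$ and $x_J>D+2\delta$, coordinate by coordinate. They can only hold if $x_J\ge D-2\delta$. Let $Q^-$ and $Q^+$ be the integrals of
\[
\varphi_h(x'-x_I)\,\nu_Z(dx)\,\hat\nu(dx',dD)
\]
over these two regions. Their boundaries are null sets, since $\nu_Z$ has a density. By Proposition~\ref{prop:surv}, every limit point of $j^\alpha G_n^b(y,z)$ lies between
\[
V(y)\hat V(z)(\iota Q^--C_\delta h)\quad\text{and}\quad V(y)\hat V(z)(\iota Q^++C_\delta h).
\]
The density $q$ of $\nu_Z$ is continuous, has Gaussian tails, and is positive on the open orthant. Letting $h\to0$ and then $\delta\to0$, both $Q^\pm$ therefore tend to
\[
Q_0=\int\hat\nu(dx',dD)\int_{x_J>D}q(x',x_J)\,dx_J>0 .
\]
Since $n/j\to(2+h)\mu$, the result holds with $Q=\iota(2\mu)^\alpha Q_0$.
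\end{proof}

Neither proof in this subsection uses that $\theta_k>0$ on $I$. In particular, \eqref{eq:ub} holds with $I$ replaced by any subset of $Z$, both in the definition of $G_n^b$ and in that of $\alpha$.

\subsection{Asymptotic results}
\begin{theorem}\label{thm:gen}
Consider a renewal model at a minimizer $\theta$ of $\Lambda$ on $[0,\infty)^d$, with $\Gamma$ positive definite. Then
\[
s_n=(C_n+o(1))\,\rho^n\,n^{-\alpha}
\]
for a periodic sequence $C_n\ge0$, where $\rho$ and $\alpha$ are given by~\eqref{eq:exp}. Every $C_n$ is positive provided that
\begin{enumerate}
\item[(a)] for each $R$, some initial piece followed by blocks stays in $\NN^d$ and ends in $[R,\infty)^d$;
\item[(b)] the lengths of the final pieces meet every class modulo the gcd of the block lengths.
\end{enumerate}
\end{theorem}
\begin{proof}
The quantity $\rho^{-n}s_n$ is the sum of $W(\omega)e^{-\theta\cdot X(\omega)}$ over the walks of length $n$ in $\NN^d$. For these walks $\theta\cdot X(\omega)\ge0$. So in~\eqref{eq:ren} the term $a_0$, and the terms with $|\gamma_-|+|\gamma_+|>n/2$, contribute $O(e^{-cn})$.

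Group the other terms by $\gamma_-$, $\gamma_+$ and the point $z\in\NN^I$ at which $\gamma_+$ starts. We need $\gamma_-$ to stay in $\NN^d$, and $\gamma_+$ started from $z$ to stay non-negative in the coordinates $I$. Put $y=X(\gamma_-)$, $n'=n-|\gamma_-|-|\gamma_+|$ and
\[
\beta=a_-(\gamma_-)\,a_+(\gamma_+)\,e^{-\theta_I\cdot(z+X(\gamma_+)_I)}.
\]
The contribution of such a triple lies between $\beta G^b_{n'}(y,z)$ and $\beta G^0_{n'}(y,z)$, where $b=O(|\gamma_+|)$. We have $z+X(\gamma_+)_I\in\NN^I$ and $\theta_k>0$ on $I$, so $\beta(1+|y|)^{p_Z}(1+|z|)^{p_I}$ is summable over the triples. Proposition~\ref{prop:loc} and dominated convergence give the expansion, with
\[
C_n=Q\sum_{\gamma_-,\gamma_+,z}\beta\,V(y)\,\hat V(z)\,\bo[(n',z-y_I)\in\mL].
\]
This is periodic because $\mL$ has finite index.

By the Markov property, $V(y)>0$ whenever blocks lead from $y$, within $\NN^d$, to a point where $V>0$. So (a) and Proposition~\ref{prop:surv}(3) give a $\gamma_-$ with $V(y)>0$. For any $n$, (b) gives a $\gamma_+$ and a $z\in\ZZ^I$ with $(n',z-y_I)\in\mL$. Add a large multiple of the index of $\mL$ to each coordinate of $z$. The triple is then allowed, and $\hat V(z)>0$.
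\end{proof}

\begin{theorem}\label{thm:aut}
For a non-trivial, strongly connected automaton, $\Lambda$ attains its minimum on $[0,\infty)^d$, and $s_n\sim C_n\rho^nn^{-\alpha}$ with a positive periodic sequence $(C_n)$.
\end{theorem}
\begin{proof}
A path decomposes into simple cycles and a remainder of bounded length. By non-triviality, every non-zero $v\ge0$ therefore has $v\cdot X>0$ on some simple cycle. Repeating this cycle bounds $\Lambda$ from below. By compactness, $\Lambda$ tends to infinity on $[0,\infty)^d$, so a minimizer exists.

Proposition~\ref{prop:aut} gives a renewal model there. The displacement of any closed path is a difference of displacements of closed paths through the initial state. So the displacements of the blocks span $\RR^d$, and $\Gamma$ is positive definite by Lemma~\ref{lem:ren}. Condition (a) holds because every state leads back to the initial state in a bounded number of steps. Condition (b) holds because the proper prefixes of a block are final pieces.
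\end{proof}

\begin{theorem}\label{thm:saw}
For a non-trivial self-avoiding model, $\Lambda$ attains its minimum on $[0,\infty)^d$. If the model is ballistic, then $s_n\sim C_n\rho^nn^{-\alpha}$ with a positive periodic sequence $(C_n)$.
\end{theorem}
\begin{proof}
Let $\eta$ be a word which stays in $\NN^d$ and ends at a point $v$ with positive coordinates. Stop the word $\eta^R$ when its coordinate sum first reaches its maximum, and erase loops. This gives a self-avoiding walk $\omega_R$ in $\NN^d$, of length at most $R|\eta|$, which ends at $Rv+O(1)$. These walks show that $\Lambda(\theta)\ge\theta\cdot v/|\eta|-C$ for $\theta\ge0$. So a minimizer $\theta$ exists.

In the ballistic case $\Lambda(\theta-\ell)<\Lambda(\theta)$ for some $\ell$. By Proposition~\ref{prop:saw} and Lemma~\ref{lem:ren}, $\Lambda$ is differentiable at $\theta$. Its gradient is non-negative, and is non-zero by convexity. We may therefore apply Proposition~\ref{prop:saw} again with $\ell=(\varepsilon,\dots,\varepsilon)$ for a small $\varepsilon>0$.

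For this $\ell$ the walk $\omega_R$ ends at a cut time, which gives (a). The step $s_+$ is a block of length one, which gives (b). If $s$ is a step not parallel to $s_+$ and $M$ is large, then $s_+^Ms\,s_+^M$ is self-avoiding and starts and ends at cut times. It is thus a concatenation of blocks. So the displacements of the blocks span $\RR^d$, and $\Gamma$ is positive definite.
\end{proof}

\section{Highly symmetric models}\label{sec:sym}

\subsection{An explicit formula}
\begin{theorem}\label{thm:sym}
Suppose that every state $\xi$ of a strongly connected automaton has $N$ outgoing edges of weight one, whose steps form a highly symmetric set. Let $s^{(k)}(\xi)$ count those with $k^{\text{th}}$ coordinate $1$. Let $\bar s^{(k)}$ be its mean under the stationary distribution of the chain which follows a uniform outgoing edge. Then
\[
s_n=N^n\prod_{k=1}^d\Bigl(\frac{N}{\pi\bar s^{(k)}n}\Bigr)^{1/2}+O\bigl(n^{-(d+1)/2}N^n\bigr).
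\]
\end{theorem}
\begin{proof}
Run the chain $\xi_t$. Let $P_t$ be the position after $t$ steps, shifted so that $P_0=(1,\dots,1)$, and let $\tau$ be the first time a coordinate is zero. Then $s_n=N^n\PP(\tau>n)$. Put $g_k(\xi)=2s^{(k)}(\xi)/N$ and $\bar g_k=2\bar s^{(k)}/N$.

By symmetry, the coordinates of $P_t$ are orthogonal martingales with conditional variances $g_k(\xi_t)$. Wald's identities and Lemma~\ref{lem:ren} give $\nabla\Lambda(0)=0$ and $\Gamma=\operatorname{diag}(\bar g_k)$. So we may take $\theta=0$, and $p_Z=d$. Apply~\eqref{eq:ub} with $\emptyset$ and with $\{k\}$ in place of $I$, and sum over the final pieces. For $t,r\ge1$ this gives
\begin{equation}\label{eq:occ}
\PP(\tau>t)\lesssim t^{-d/2},\qquad\PP(\tau>t,\ P_{t,k}=r)\lesssim r\,t^{-d/2-1}.
\end{equation}
The proof of~\eqref{eq:mom} applies to a martingale with bounded increments, so we also have
\begin{equation}\label{eq:mom2}
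\EE[|P_t|^{d-1};\tau>t]\lesssim(t+1)^{-1/2}.
\end{equation}

As the chain is irreducible, there are functions $\chi_k$ with $\EE[\chi_k(\xi_{t+1})\mid\xi_t=\xi]-\chi_k(\xi)=\bar g_k-g_k(\xi)$. Define
\[
F(v,y)=\prod_{k=1}^d\erf\Bigl(\frac{y_k}{\sqrt{2\bar g_kv}}\Bigr),\qquad\tilde F(v,y,\xi)=F(v,y)+\frac12\sum_k\chi_k(\xi)\,\partial_k^2F(v,y).
\]
Then $\partial_vF=\frac12\sum_k\bar g_k\partial_k^2F$. The function $\tilde F$ is odd in each $y_k$, so it vanishes at time $\tau$.

Let $\delta_k^2$ be the second difference in the $k^{\text{th}}$ coordinate. Averaging over the signs of a step with support $A$ applies the operator $\prod_{k\in A}(1+\frac12\delta_k^2)$. Now expand
\[
\EE[\tilde F(v-1,P_{t+1},\xi_{t+1})\mid P_t=y,\ \xi_t=\xi]-\tilde F(v,y,\xi),\qquad v\ge2 .
\]
The coefficient of $\frac12\partial_k^2F$ is $g_k(\xi)-\bar g_k+(\bar g_k-g_k(\xi))=0$. The remainder is bounded by a constant times the first and second spatial derivatives of the functions $\partial_k^2F$, at points within distance one of $(v,y)$ in each coordinate.

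Take $v=n+1-t$. For $t\le n/2$ the remainder is $O(n^{-d/2-1}|y|^{d-1})$. For $t>n/2$ it is $O(v^{-3/2}\sum_ke^{-cy_k^2/v})$. By~\eqref{eq:occ} and~\eqref{eq:mom2}, summing over $t<n$ gives
\[
\bigl|\EE[\tilde F(1,P_n,\xi_n);\tau>n]-\tilde F(n+1,P_0,\xi_0)\bigr|\lesssim n^{-d/2-1}\sum_{i=1}^{n+1}i^{-1/2}\lesssim n^{-(d+1)/2}.
\]
For positive $y$ we have $\tilde F(1,y,\xi)=1+O(\sum_ke^{-cy_k^2})$. So by~\eqref{eq:occ} the expectation equals $\PP(\tau>n)+O(n^{-d/2-1})$. Finally, $\tilde F(n+1,P_0,\xi_0)=\prod_k(2/(\pi\bar g_kn))^{1/2}(1+O(1/n))$.
\end{proof}

\subsection{Weighted self-avoiding walks}
Mishna and Simon~\cite{MiSi20} found the exponent for highly symmetric walks weighted by their endpoint. It survives self-avoidance, even in the plane, as soon as one weight exceeds $1$.

\begin{cor}
Let $\mS$ be highly symmetric, and give the step $s$ the weight $\lambda_1^{s_1}\cdots\lambda_d^{s_d}$, where all $\lambda_k>0$ and some $\lambda_k>1$. Then the self-avoiding walks in $\NN^d$ satisfy $s_n\sim C_n\rho^nn^{-\alpha}$ with a positive periodic sequence $(C_n)$ and
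\[
\alpha=\tfrac12\,\#\{k:\lambda_k=1\}+\tfrac32\,\#\{k:\lambda_k<1\}.
\]
\end{cor}
\begin{proof}
The model is non-trivial. We have $\Lambda(\theta)=\Lambda_0(\theta+\log\lambda)$, where $\Lambda_0$ belongs to the unweighted model and is even and convex in each variable. So the minimum on $[0,\infty)^d$ is attained where $h=\theta+\log\lambda$ has coordinates $h_k=\max(\log\lambda_k,0)$.

Fix $k$ with $h_k>0$, and put $z=e^{-\Lambda_0(0)}$. A \emph{bridge} is a self-avoiding walk which starts and ends at cut times for the $k^{\text{th}}$ coordinate. The Hammersley--Welsh unfolding~\cite[Section~3.1]{MaSl93} uses only reflections, and so applies to $\mS$. It bounds the generating function of all self-avoiding walks by $z^{-1}e^{2b(z)}$, where $b$ counts bridges. The former diverges at $z$, so $b(z)=\infty$. The indecomposable bridges therefore have total weight at least $1$ at $z$. The factor $e^{h_kX_k}$ multiplies the weight of each by at least $e^{h_k}>1$. Hence $\Lambda_0(h)\ge\Lambda_0(h_ke_k)>\Lambda_0(0)$, where $e_k$ is the $k^{\text{th}}$ basis vector, and Theorem~\ref{thm:saw} applies.

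By evenness, $m_k=0$ whenever $h_k=0$. If $h_k>0$ and $m_k=0$, then $\Lambda_0$ is constant as its $k^{\text{th}}$ variable runs over $[0,h_k]$. This contradicts $\Gamma_{kk}>0$. So $I=\{k:\lambda_k<1\}$ and $J=\{k:\lambda_k=1\}$. Evenness also makes $\Gamma$ diagonal, and~\eqref{eq:exp} gives the value of $\alpha$.
\end{proof}

\section{Examples}\label{sec:ex}
The first example shows that forbidding a few patterns can make the exponent irrational, even for the simplest steps.

\begin{example}
Count quarter plane walks on the four compass steps $E,N,W,S$ which contain none of the factors $EN$, $NE$, $WS$, $SW$. The state is the last step, and we may take $W$ as the initial state. The automaton is strongly connected, and it is non-trivial, as the loops at the states and the walks $E^RWN^R$ show.

Every state has three successors and three predecessors, and the model is invariant under negation. So $\theta=m=0$ and $\rho=3$. The mean of the step following $s$ is $Ms$, where $M=-\frac13\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence
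\[
\Gamma=\tfrac12(1+M)(1-M)^{-1}=\tfrac18\begin{pmatrix}5&-3\\-3&5\end{pmatrix}.
\]
There is a block of length one and $I=\emptyset$, so $C_n$ is constant. Thus
\[
s_n\sim C\,3^n\,n^{-\alpha},\qquad\alpha=\frac{\pi}{2\arccos(3/5)}=1.6939\ldots
\]
This exponent is irrational by Niven's theorem. By~\cite[Theorem~3]{BoRaSa14}, the generating function is not D-finite.
\end{example}

One might hope that Theorem~\ref{thm:aut} holds for all automata with non-trivial components. The second example disproves this.

\begin{example}\label{ex:log}
Take two states. The initial state has loops $(\pm1,0)$ and $\pm(1,-1)$, the other has the four compass steps as loops, and a single edge with step $(0,0)$ leads from the first to the second. Both step sets have zero drift, with $p=4$ and $p=2$ respectively. We claim that
\[
s_n\asymp4^n\,\frac{\log n}{n}.
\]

Suppose the state changes after $t$ steps, and take single steps as blocks. For $1\le t\le n/2$, Proposition~\ref{prop:surv} and~\eqref{eq:mom} bound the contribution to $4^{-n}s_n$ by
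\[
Cn^{-1}\,\EE[(1+|Y_t|)^2;\sigma>t]\lesssim1/(nt).
\]
The term $t=0$, the terms $t>n/2$ and the walks which never change state contribute $O(1/n)$ in total.

Conversely, the simple walk from $y$ survives $n$ steps with probability at least $c\prod_k\min(1,y_k/\sqrt n)$, since each coordinate moves at most $n$ times. By Proposition~\ref{prop:surv}(2), every large $t\le n/2$ therefore contributes at least $c/(nt)$.
\end{example}

\section{Conclusion}
The growth and exponent in~\eqref{eq:MM} belong to a formula which needs neither symmetry nor a fixed step set. Both can be read off from the function $\Lambda$ of the unrestricted model. Outside the setting of Theorem~\ref{thm:sym} we have proved only the dominant term, and its constant is a series rather than a closed form.

\subsection{Generalizations: other automata}
Example~\ref{ex:log} shows that logarithms can appear when two components share the dominant growth. We do not know whether $s_n\asymp\rho^nn^{-\alpha}(\log n)^k$, for some $\rho$, $\alpha$ and $k$, whenever all components are non-trivial.

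\subsection{What happens without ballisticity?}
Theorem~\ref{thm:saw} says nothing when the minimizer $\theta$ is also a global minimizer of $\Lambda$, as it is for unweighted symmetric steps. Proposition~\ref{prop:saw} does not apply there. In low dimensions such walks are predicted not to be diffusive~\cite{MaSl93}, so we do not expect~\eqref{eq:exp} to give their exponent.

\end{document}
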